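\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\G{{\mathbb G}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\bk{{\mathbf k}}
\def\bF{{\mathbf F}}
\def\bG{{\mathbf \Gamma}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Exact modulus of continuity and speed of convergence\\ for the complex cascade on the phase boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

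\begin{document}
\maketitle

\begin{abstract}
We study the complex multiplicative cascade at the frontier of its diffuse and glassy phases. For Gaussian weights, Madaule, Rhodes and Vargas proved that it converges uniformly and that the limit has a logarithmic modulus of continuity, with an unidentified exponent. We find the optimal exponent. More precisely, one integral test characterizes all the moduli of continuity of the limit and all the almost sure speeds of uniform convergence. We also obtain limit laws for the modulus and for the uniform error, a law of the iterated logarithm with its exact constant, and the exact range of $q$ for which the limit has finite $q$-variation. The weights need not be Gaussian. The main tool is a sharp maximal inequality, obtained by reading the cascade from left to right as a martingale.
\end{abstract}

\noindent{\bf Key words or phrases:} complex cascade, branching random walk, boundary case, modulus of continuity, integral test, $p$-variation.

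\tableofcontents

\section{Introduction}

\subsection{The model and main results}

Fix an integer $b\ge2$ and let $\T=\bigcup_{n\ge0}\{0,\dots,b-1\}^n$ be the $b$-ary tree. A vertex $u=(u_1,\dots,u_n)$ has generation $|u|=n$ and ancestors $u_{|k}=(u_1,\dots,u_k)$. It encodes the interval $I_u=[t_u,t_u+b^{-n}]$, where $t_u=\sum_k u_kb^{-k}$. Let $(T_{u0},\dots,T_{u(b-1)})$, $u\in\T$, be independent copies of a random vector $(T_0,\dots,T_{b-1})$ with non-zero complex entries. The cascade is defined by
\[
L(u)=\prod_{k=1}^{|u|}T_{u_{|k}},\qquad M_n(dx)=\sum_{|u|=n}L(u)\,b^n\1_{I_u}(x)\,dx,\qquad F_n(t)=M_n[0,t].
\]
Throughout the paper $\gamma\in(\frac12,1)$, and the real branching random walk $V$ is defined by $|L(u)|=e^{-\gamma V(u)}$. We assume that the cascade lies on the phase boundary, meaning that
\begin{equation}\label{boundary}
\E\sum_iT_i=1,\qquad \E\sum_ie^{-V(i)}=1,\qquad \E\sum_iV(i)e^{-V(i)}=0,
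\end{equation}
and that
\begin{equation}\label{moment}
\E\sum_i|T_i|^p<\infty\quad\text{for some }p>1/\gamma .
\end{equation}
We call the model \emph{non-lattice} if there is no $d>0$ such that almost surely all the $V(i)$ belong to $d\mathbb Z$.

The basic example is the Gaussian model of Madaule, Rhodes and Vargas \cite{MRV}. There $b=2$ and
\[
T_u=\exp\big(-\gamma(\sqrt{2\ln2}\,\mathcal N_u+2\ln2)+i\beta\sqrt{2\ln2}\,\mathcal N'_u\big),\qquad \gamma+\beta=1,
\]
with independent standard Gaussian variables $\mathcal N_u,\mathcal N_u'$. This model is non-lattice and satisfies \eqref{boundary} and \eqref{moment}. The main theorem of \cite{MRV} states that in this case $F_n$ converges uniformly to a continuous function $F$, almost surely, and that the increments $M[s,t]:=F(t)-F(s)$ satisfy
\begin{equation}\label{old}
|M[s,t]|\le C\Big(\ln\Big(1+\frac1{|t-s|}\Big)\Big)^{-\xi+\eps}
\end{equation}
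for every $\eps>0$, with a random constant $C$. The exponent $\xi\in(0,\gamma/2)$ is not explicit, and no lower bound or speed of convergence is given.

Our first theorem replaces \eqref{old} by a necessary and sufficient condition. We write $\|\cdot\|$ for the uniform norm on $[0,1]$, and
\[
\omega(f,\delta)=\sup_{|t-s|\le\delta}|f(t)-f(s)|,\qquad \omega(\delta)=\omega(F,\delta).
\]

\begin{theorem}\label{th:test}
Almost surely, $F_n$ converges uniformly to a continuous function $F$. Let $h:(0,1]\to(0,\infty)$ be any nondecreasing function, and set
\[
J(h)=\int_0^{1/2}\frac{dt}{t\,(\ln\frac1t)^{3/2}\,h(t)^{1/\gamma}} .
\]
\begin{itemize}
\item[(i)] If $J(h)<\infty$, then almost surely $\omega(\delta)=o(h(\delta))$ as $\delta\to0$, $\|F-F_n\|=o(h(b^{-n}))$ as $n\to\infty$, and
\[
\sup_{0\le s<t\le1}\frac{|M[s,t]-M_n[s,t]|}{h(t-s)}\underset{n\to\infty}{\longrightarrow}0 .
\]
\item[(ii)] If $J(h)=\infty$, then almost surely
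\[
\limsup_{\delta\to0}\frac{\omega(\delta)}{h(\delta)}=\limsup_{n\to\infty}\frac{\|F-F_n\|}{h(b^{-n})}=\infty .
\]
\end{itemize}
\end{theorem}

\begin{Remark}
The function $(\ln\frac1\delta)^{-\gamma/2}(\ln\ln\frac1\delta)^a$ is a modulus of continuity of $F$ if and only if $a>\gamma$. So the optimal exponent in \eqref{old} is $\xi=\gamma/2$, and $\eps$ cannot be removed.
\end{Remark}

The test describes the exceptionally bad scales. The next theorem describes the typical scales and the exceptionally good ones. Set
\[
\sigma^2=\E\sum_iV(i)^2e^{-V(i)},\qquad c_\sigma=\sqrt{\frac2{\pi\sigma^2}},\qquad D_\infty=\lim_{n\to\infty}\sum_{|u|=n}V(u)e^{-V(u)} .
\]
The limit $D_\infty$ of the derivative martingale exists and is positive almost surely. Let $\osc_If=\sup_{s,t\in I}|f(t)-f(s)|$ and $\osc=\osc_{[0,1]}$, and put $Y=(\osc F)^{1/\gamma}$ and $Y_i=(\osc_{I_i}F)^{1/\gamma}$.

\begin{theorem}\label{th:law}
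In the non-lattice case, the constant
\begin{equation}\label{cstar}
c_\star=\frac2{\sigma^2}\,\E\Big[Y\ln Y-\sum_iY_i\ln Y_i\Big]
\end{equation}
is well defined and belongs to $(0,\infty)$. Set $\kappa=c_\star c_\sigma\sqrt{\ln b}$, which equals $c_\star/\sqrt\pi$ in the Gaussian model.
\begin{itemize}
\item[(i)] For every $y>0$ and every event $A$ depending on the weights,
\[
\lim_{\delta\to0}\P\Big(A\cap\big\{(\ln\tfrac1\delta)^{\gamma/2}\,\omega(\delta)\le y\big\}\Big)=\E\big[\1_A\exp(-\kappa D_\infty y^{-1/\gamma})\big].
\]
\item[(ii)] Almost surely,
\[
\liminf_{\delta\to0}\ (\ln\tfrac1\delta)^{\gamma/2}\,(\ln\ln\ln\tfrac1\delta)^{\gamma}\,\omega(\delta)=(\kappa D_\infty)^\gamma .
\]
\end{itemize}
\end{theorem}

The uniform error also has a limit law.

\begin{theorem}\label{th:speed}
In the non-lattice case,
\[
\big(D_\infty,\ n^{\gamma/2}\|F-F_n\|\big)\ \overset{\rm law}{\longrightarrow}\ \big(D_\infty,\ (c_\sigma D_\infty)^\gamma\,\Xi\big),
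\]
where $\Xi$ is independent of $D_\infty$, and positive and finite almost surely.
\end{theorem}

The variable $\Xi$ is defined in \eqref{Xi}. It is the largest distance to the origin reached by a planar L\'evy process whose jumps are decorated with compact sets.

It is also shown in \cite{MRV} that $F$ has infinite total variation. We determine the threshold. For $q\ge1$, let $[f]_q=\sup(\sum_l|f(t_l)-f(t_{l-1})|^q)^{1/q}$, the supremum being over all subdivisions of $[0,1]$.

\begin{theorem}\label{th:var}
If $q>1/\gamma$, then almost surely $[F]_q<\infty$ and $[F-F_n]_q\to0$. If $q\le1/\gamma$, then almost surely $F$ has infinite $q$-variation on every non-trivial interval.
\end{theorem}

\subsection{Related results and open problems}

Inside the diffuse phase, uniform convergence and H\"older continuity are due to Barral, Jin and Mandelbrot \cite{BJM}. On the boundary, \eqref{old} is the best estimate on the function $F$ that we have found in the literature. More is known about the single variable $F(1)$. Kolesko and Meiners \cite{KM} proved the convergence of $F_n(1)$ for general branching random walks. Iksanov, Kolesko and Meiners \cite{IKM} proved the bound $\P(|F(1)|>x)\le Cx^{-1/\gamma}$ and showed that $F(1)-F_n(1)$ has stable-like fluctuations. Proposition \ref{prop:max} and Theorem \ref{th:speed} are versions of these two results for the whole path.

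At the endpoint $\gamma=1$, $\beta=0$ the cascade is a positive measure and has to be renormalized. Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} showed that its logarithmic modulus has critical exponent $1/2$. Wong \cite{Wong} recently proved that this exponent is optimal for critical Gaussian multiplicative chaos too. For a positive measure, the oscillation over an interval is the mass of the interval. This fails for complex weights, and most of our work goes into controlling the oscillation.

We borrow several ideas. Killing the tree at a barrier, and passing from a tail estimate to a modulus by the branching property, are as in \cite{BKNSW,KM,MRV}. The control of sums along rays by the time spent at each level is inspired by A\"id\'ekon, Hu and Shi \cite{AHS}. The test $J(h)$ has the same form as Hu's tests \cite{Hu} for the minimum and the additive martingale of $V$. Section \ref{sec:tail} adapts to paths the Poisson equation method of Durrett and Liggett \cite{DL}; see \cite{Bur,Goldie} for tail constants of the type \eqref{cstar}. Decorated L\'evy processes are studied in \cite{FFMT}.

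We leave two questions open. First, complex Gaussian multiplicative chaos converges as a distribution on the same boundary \cite{LRV,Lacoin}. We expect Theorem \ref{th:test} to hold for it in dimension one, but our proof uses the tree structure and we make no claim about that model. Second, Theorem \ref{th:var} gives the variation index of $F$ but not its exact variation gauge.

\section{Proof of the main results}

In this section we state three estimates and deduce Theorems \ref{th:test}, \ref{th:law} and \ref{th:speed} from them. The estimates and Theorem \ref{th:var} are proved in Sections \ref{sec:max} and \ref{sec:tail}.

\subsection{Conventions and notations}

We set $\alpha=1/\gamma\in(1,2)$, so that $|L(u)|^\alpha=e^{-V(u)}$. We fix $p\in(\alpha,2)$ satisfying \eqref{moment}; it can be taken as close to $\alpha$ as we wish. The letters $c,C$ stand for positive constants whose values may vary.

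We write $u\le v$ if $u$ is an ancestor of $v$ or $u=v$. Let $\F_n=\sigma(T_u,\,|u|\le n)$. If $X$ is a function of the weights, $X^u$ is the same function of the weights $(T_{uv})_{|v|\ge1}$. The $X^u$, $|u|=n$, are independent copies of $X$, independent of $\F_n$. Finally,
\[
W_n=\sum_{|u|=n}e^{-V(u)},\qquad D_n=\sum_{|u|=n}V(u)e^{-V(u)},\qquad \Omega_a=\Big\{\inf_{u\in\T}V(u)\ge-a\Big\}.
\]

\subsection{The many-to-one formula and known estimates}

By \eqref{boundary} and \eqref{moment}, there is a centered random walk $(S_n)$ with variance $\sigma^2\in(0,\infty)$ such that, for $g\ge0$,
\begin{equation}\label{mto}
\E\sum_{|u|=n}e^{-V(u)}g\big(V(u_{|1}),\dots,V(u_{|n})\big)=\E\,g(S_1,\dots,S_n).
\end{equation}
Under $\P_y$ the walk starts from $y$, and $\underline S_n=\min_{0\le k\le n}S_k$. For $y\ge0$, $0\le s\le s'$ and $n\ge1$, we have (see \cite{AS} or \cite[Section 2.2]{Hu})
\begin{equation}\label{ballot}
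\P_y(\underline S_n\ge0)\le\frac{C(1+y)}{\sqrt n},\qquad
\P_y(\underline S_n\ge0,\ S_n\in[s,s'])\le\frac{C(1+y)(1+s')(1+s'-s)}{n^{3/2}} .
\end{equation}
Applying \eqref{mto} to the first passages below $-a$ gives $\P(\Omega_a^c)\le e^{-a}$ for $a\ge0$. In particular $L^*:=\sup_u|L(u)|$ is finite almost surely.

Our assumptions imply that $\E[W_1^{1+\eps}+\sum_i|V(i)|^{2+\eps}e^{-V(i)}]<\infty$ for some $\eps>0$. Under this condition, almost surely $W_n\to0$ and $D_n\to D_\infty\in(0,\infty)$ (see \cite{BK,AS}), and
\begin{align}
&\sqrt n\,W_n\to c_\sigma D_\infty\quad\text{in probability \cite[Theorem 1.1]{AS}},\label{SH}\\
&\liminf_{n\to\infty}\sqrt n\,W_n=c_\sigma D_\infty\quad\text{almost surely \cite[Proposition 1.3]{Hu}}.\label{Huinf}
\end{align}

We also use an inequality of Pisier and Xu \cite{PX}. If $1\le s<2$ and $(X_l)$ is a real or complex martingale with $X_0=0$, then
\begin{equation}\label{PX}
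\E\sup_{l_0<l_1<\cdots}\ \sum_k|X_{l_k}-X_{l_{k-1}}|^s\le C_s\sum_l\E|X_l-X_{l-1}|^s .
\end{equation}

The next lemma lets us use \eqref{SH} in almost sure statements.

\begin{Lemma}\label{lem:div}
Let $a_k\ge0$ be deterministic with $\sum_ka_k=\infty$, and let $B,G_k$ be events with $\P(B\setminus G_k)\to0$. Then $\sum_ka_k\1_{G_k}=\infty$ almost surely on $B$.
\end{Lemma}

\begin{proof}
If $B'=B\cap\{\sum_ka_k\1_{G_k}\le A\}$ had positive probability for some $A<\infty$, we would get $A\ge\sum_ka_k\P(B'\cap G_k)=\infty$.
\end{proof}

\subsection{Three estimates on the cascade}\label{sec:three}

The main estimate concerns $\Delta_n:=\sup_{m\ge n}[F_m-F_n]_p$.

\begin{Proposition}\label{prop:max}
For all $n\ge0$ and $x>0$, we have $\P(\Delta_n>x\,|\,\F_n)\le Cx^{-\alpha}W_n$.
\end{Proposition}

Here are its first consequences. Since $W_n\to0$, $\Delta_n$ tends to $0$ in probability. The nonincreasing sequence $\sup_{m,m'\ge n}[F_m-F_{m'}]_p$ is at most $2\Delta_n$, so it tends to $0$ almost surely. Now $\|f\|\le\osc f\le[f]_p$ when $f(0)=0$, and $[\cdot]_p$ is lower semicontinuous under pointwise convergence. Hence $F_n$ converges uniformly to a continuous function $F$, and
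\begin{equation}\label{conv}
\|F-F_m\|\le[F-F_m]_p\le2\Delta_n\qquad(m\ge n).
\end{equation}
The limit is self-similar:
\begin{equation}\label{self}
F(t_u+b^{-|u|}s)=F(t_u)+L(u)F^u(s),\qquad s\in[0,1].
\end{equation}
Taking $n=0$, for which $F_0=\id$, we get
\begin{equation}\label{uptail}
\P(\|F\|>x)+\P(\|F-\id\|>x)\le Cx^{-\alpha}\qquad(x>0).
\end{equation}
The martingale $F_n(1)$ is dominated by the integrable variable $1+\Delta_0$, so $\E F(1)=1$. Finally, $\E[W_n;\ \min_{|u|\le n}V(u)\ge-a]\le C(1+a)/\sqrt n$ by \eqref{mto} and \eqref{ballot}. Therefore
\begin{equation}\label{annealed}
\P(\Omega_a\cap\{\Delta_n^\alpha>y\})\le\frac{C(1+a)}{y\sqrt n}\qquad(n\ge1,\ a\ge0,\ y>0).
\end{equation}

The second estimate goes in the opposite direction.

\begin{Lemma}\label{lem:low}
There are $c_0,\eps_0>0$ such that
\[
\P\Big(\min_{|u|\le m}V(u)<-y\Big)\ge c_0e^{-y}\qquad\text{whenever }y\ge0\text{ and }1+y\le\eps_0\sqrt m .
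\]
Moreover, $\P(\osc F>x)\ge cx^{-\alpha}$ for $x\ge1$.
\end{Lemma}

The third estimate gives the exact tail of $F$. We record only the endpoint and the range of a path. Let $\K$ be the set of pairs $\bk=(z,K)$, where $K\subset\C$ is compact and contains $0$ and $z$. Equip it with the distance $d(\bk,\bk')=\max(|z-z'|,d_H(K,K'))$, where $d_H$ is the Hausdorff distance. Set $\mathbf 0=(0,\{0\})$, $|\bk|=d(\bk,\mathbf 0)$ and $\theta\bk=(\theta z,\theta K)$. The sets $\{|\bk|\le A\}$ are compact. Let
\[
\bF=\big(F(1),F([0,1])\big)\in\K,\qquad\text{so that }|\bF|=\|F\| .
\]
Let $\G$ be the smallest closed subgroup of $\C^*$ that contains all the $T_i$ almost surely. The map $\theta\mapsto|\theta|$ is proper from $\C^*$ to $(0,\infty)$, so it sends $\G$ to a closed subgroup. In the non-lattice case this subgroup is the whole of $(0,\infty)$.

\begin{Proposition}\label{prop:tail}
In the non-lattice case, there is a measure $\nu$ on $\K\setminus\{\mathbf 0\}$ such that
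\begin{equation}\label{rv}
|\theta|^{-\alpha}\,\E\varphi(\theta\bF)\to\int\varphi\,d\nu\qquad\text{as }\theta\to0\text{ in }\G,
\end{equation}
for every bounded continuous $\varphi$ that vanishes near $\mathbf 0$. The function $x\mapsto x^\alpha\nu(|\bk|>x)$ is a finite constant. Moreover, $\nu(\diam K>x)=c_\star x^{-\alpha}$ with $c_\star\in(0,\infty)$ given by \eqref{cstar}, and $\P(Y>y)\sim c_\star/y$ as $y\to\infty$.
\end{Proposition}

\subsection{Proof of Theorem \ref{th:test}}

\subsubsection{Idea of the proof}

Given $\F_n$, the oscillations of $F$ on the intervals of generation $n$ are independent. The one on $I_u$ exceeds $x$ with probability of order $x^{-\alpha}e^{-V(u)}$. So the largest is of order $W_n^\gamma$, that is $n^{-\gamma/2}$. By monotonicity it is enough to look at geometric sequences of generations, and along these the two Borel--Cantelli lemmas give the same criterion.

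\subsubsection{The proof}

Uniform convergence was obtained above. Set $\phi(y)=h(b^{-y})^\alpha$, a nonincreasing function. The change of variables $t=b^{-y}$ and monotonicity show that, for every integer $N\ge2$,
\begin{equation}\label{cond}
J(h)<\infty\iff\sum_k\frac1{N^{k/2}\phi(N^k)}<\infty .
\end{equation}

\medskip\noindent\emph{Proof of (i).} By \eqref{annealed} and \eqref{cond}, the probabilities $\P(\Omega_a\cap\{\Delta_{2^k}^\alpha>\eps\phi(2^{k+2})\})$ are summable for all $a,\eps>0$. Hence almost surely
\[
\Delta_{2^k}=o\big(\phi(2^{k+2})^\gamma\big).
\]
With \eqref{conv}, this gives $\|F-F_n\|=o(h(b^{-n}))$.

For $m\le n$, the function $F_m$ is Lipschitz with constant $b^nL^*$. For $m\ge n$, we have $\osc(F_m-F_n)\le\Delta_n$. Thus
\[
\sup_{m\ge0}\omega(F_m,b^{-2n})\le b^{-n}L^*+\Delta_n .
\]
Let $b^{-2^{k+2}}\le\delta\le b^{-2^{k+1}}$ and take $n=2^k$. We have $h(\delta)\ge\phi(2^{k+2})^\gamma$, and $\phi(2^k)\ge2^{-k/2}$ for large $k$ by \eqref{cond}. It follows that $\sup_m\omega(F_m,\delta)=o(h(\delta))$, and the same bound holds for $F$. In the last assertion of (i), this bound handles the pairs with $t-s\le\delta_0$ for small $\delta_0$, and uniform convergence handles the other pairs.

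\medskip\noindent\emph{Proof of (ii).} In this case $\phi(y)\to0$. Choose $N$ so large that $1/(\eps_0\sqrt{N-1})<c_\sigma/2$, and set
\[
n_k=N^k,\qquad \ell_k=\ln\frac1{\phi(n_k)},\qquad y_k=\eps_0\sqrt{n_{k+1}-n_k}-1,\qquad W'_k=\sum_{|v|=n_k,\ V(v)\le y_k}e^{-V(v)} .
\]
We consider only large $k$, for which $\ell_k\ge0$ and $y_k>0$. Let $B_k\in\F_{n_{k+1}}$ be the event that $V(u)<\ell_k$ for some $u$ with $n_k\le|u|\le n_{k+1}$. If $V(v)<\ell_k$ for some $|v|=n_k$, then $B_k$ holds. Otherwise we apply Lemma \ref{lem:low}, with $y=V(v)-\ell_k$, to the subtree of each $v$ counted in $W_k'$. In both cases
\[
\P(B_k\,|\,\F_{n_k})\ge1-\exp\big(-c_0W_k'/\phi(n_k)\big).
\]
Since $W_n\to0$, eventually all the $V(v)$, $|v|=n_k$, are positive, and then $W'_k\ge W_{n_k}-D_{n_k}/y_k$. By \eqref{SH} and the choice of $N$, the event $G_k=\{\sqrt{n_k}\,W_k'\ge c_\sigma D_\infty/2\}$ has probability tending to $1$. On $G_k$,
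\[
\P(B_k\,|\,\F_{n_k})\ge\big(1-e^{-c_0c_\sigma D_\infty/2}\big)\min\Big(1,\frac1{\sqrt{n_k}\,\phi(n_k)}\Big).
\]
By \eqref{cond} and Lemma \ref{lem:div}, the sum of these conditional probabilities is infinite almost surely. The conditional Borel--Cantelli lemma shows that $B_k$ occurs infinitely often. Since $\phi$ is nonincreasing, so does the event
\[
E_j=\Big\{\max_{|u|=j}|L(u)|>h(b^{-j})\Big\}\in\F_j .
\]

Let $E_j'$ be the event that both $\omega(b^{-j})$ and $\|F-F_j\|$ exceed $h(b^{-j})$. If $|u|=j$ and $\osc F^u\ge3$, then by \eqref{self} $\omega(b^{-j})\ge3|L(u)|$ and $\|F-F_j\|\ge\frac12\osc_{I_u}(F-F_j)\ge|L(u)|$. So on $E_j$ we have $\P(E_j'\,|\,\F_j)\ge\P(\osc F\ge3)$, which is positive by Lemma \ref{lem:low}. For each $m$, L\'evy's $0$--$1$ law says that $\P(\bigcup_{i\ge m}E'_i\,|\,\F_j)$ converges to the indicator of this union. The limit cannot be $0$, so it is $1$. Hence $E_j'$ occurs infinitely often. To conclude, apply this to $Ah$ for each integer $A\ge1$.\qed

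\subsection{Proof of Theorem \ref{th:law}}

Set $\omega_n(f)=\max_{|u|=n}\osc_{I_u}f$ and $\omega_n=\omega_n(F)$. Let $\omega_n'$ be the maximum of $\min(\osc_{I_u}F,\osc_{I_v}F)$ over adjacent intervals $I_u,I_v$ of generation $n\ge1$. An interval of length at most $b^{-n}$ is covered by two adjacent ones, so
\begin{equation}\label{sandwich}
\omega_{n+1}\le\omega(\delta)\le\omega_n+\omega_n'\qquad\text{for }b^{-n-1}\le\delta\le b^{-n}.
\end{equation}
The term $\omega_n'$ is negligible, by the next lemma, which holds in the lattice case too.

\begin{Lemma}\label{lem:good}
Let $\mathcal E_n=\{\max_{|u|=n}e^{-V(u)}\le n^{-5/4}\}$ and $\mathcal E_n'=\mathcal E_n\cap\{(\omega'_n)^\alpha\le n^{-3/4}\}$. Then $\P(\mathcal E'_n)\to1$. If $\rho>1$ and $n_k\ge\rho^k$, then almost surely $\mathcal E'_{n_k}$ holds for all large $k$.
\end{Lemma}

\begin{proof}
By \eqref{mto} and \eqref{ballot}, for $n\ge2$,
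\[
\P(\Omega_a\setminus\mathcal E_n)\le n^{5/4}\,\P_a\big(\underline S_n\ge0,\ S_n\le a+\tfrac54\ln n\big)\le C_an^{-1/4}(\ln n)^2 .
\]
On $\mathcal E_n$, independence of the subtrees and \eqref{uptail} give
\[
\P\big((\omega_n')^\alpha>n^{-3/4}\,\big|\,\F_n\big)\le Cn^{3/2}\sum_{u,v\text{ adjacent}}e^{-V(u)-V(v)}\le Cn^{1/4}W_n .
\]
Integrating over $\{\min_{|u|\le n}V(u)\ge-a\}$ yields $\P(\Omega_a\cap\mathcal E_n\setminus\mathcal E_n')\le C_an^{-1/4}$. Both claims follow, since $\P(\Omega_a)\to1$ as $a\to\infty$.
\end{proof}

By \eqref{self}, $\omega_n^\alpha=\max_{|u|=n}e^{-V(u)}Y^u$. Let $y$ be $\F_n$-measurable. On $\mathcal E_n\cap\{y\ge1/n\}$ we have $ye^{V(u)}\ge n^{1/4}$ for all $|u|=n$. So on this event, by Proposition \ref{prop:tail},
\begin{equation}\label{product}
\P(\omega_n^\alpha\le y\,|\,\F_n)=\prod_{|u|=n}\big(1-\P(Y>y')|_{y'=ye^{V(u)}}\big)=\exp\Big(-(c_\star+o(1))\frac{W_n}y\Big),
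\end{equation}
where $|o(1)|$ is bounded by a deterministic sequence tending to $0$.

\medskip\noindent\emph{Proof of (i).} If $A\in\F_m$ for some $m$, then \eqref{product} and \eqref{SH} give
\[
\P\big(A\cap\{\sqrt n\,\omega_n^\alpha\le y\}\big)\to\E\big[\1_A\exp(-c_\star c_\sigma D_\infty/y)\big].
\]
This extends to all $A$ by approximation, and the limit is continuous in $y$. Since $n^{\gamma/2}\omega_n'\to0$ in probability, (i) follows from \eqref{sandwich}.

\medskip\noindent\emph{Lower bound in (ii).} Fix $\eps\in(0,1)$ and $\rho>1$. Set $n_k=\lceil\rho^k\rceil$ and $y_k=(1-\eps)c_\star W_{n_k}/\ln k$. The event $\mathcal E_{n_k}\cap\{y_k\ge1/n_k\}$ belongs to $\F_{n_k}$, and it holds eventually by Lemma \ref{lem:good} and \eqref{Huinf}. On it, \eqref{product} gives $\P(\omega_{n_k}^\alpha\le y_k\,|\,\F_{n_k})\le k^{-1-\eps/2}$ for large $k$. So $\omega_{n_k}^\alpha>y_k$ eventually, and by \eqref{Huinf}
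\[
\liminf_{k\to\infty}\sqrt{n_k}\,(\ln k)\,\omega_{n_k}^\alpha\ge(1-\eps)c_\star c_\sigma D_\infty .
\]
For $b^{-n_{k+1}}\le\delta\le b^{-n_k}$, we have $\omega(\delta)\ge\omega_{n_{k+1}}$, $\ln\frac1\delta\ge n_k\ln b$ and $\ln\ln\ln\frac1\delta\sim\ln k$. Letting $\eps\to0$ and $\rho\to1$ gives the lower bound.

\medskip\noindent\emph{Upper bound in (ii).} Fix a rational $\lambda>0$. Now set $n_k=(k!)^4$, $y_k=\lambda/(\sqrt{n_k}\ln k)$ and $\eps_k=1/\ln k$, and define
\[
A_k=\{\omega_{n_k}\le y_k^\gamma\},\quad B_k=\{\|F-F_{n_{k+1}}\|>\eps_ky_k^\gamma\},\quad A_k'=\{\omega_{n_k}(F_{n_{k+1}})\le(1+2\eps_k)y_k^\gamma\}.
\]
Then $A_k'\in\F_{n_{k+1}}$ and $A_k'\supset A_k\setminus B_k$. By \eqref{conv} and \eqref{annealed} with $a=2\ln k$, we have $\P(B_k)\le C_\lambda k^{-2}(\ln k)^4$. So almost surely $\sum_k\P(B_k\,|\,\F_{n_k})<\infty$ and only finitely many $B_k$ occur.

Let $B=\{c_\star c_\sigma D_\infty<\lambda\}$ and $G_k=\{\P(A_k\,|\,\F_{n_k})\ge1/k\}$. By \eqref{product} and \eqref{SH}, $\P(B\setminus G_k)\to0$. Lemma \ref{lem:div} then gives $\sum_k\P(A_k'\,|\,\F_{n_k})=\infty$ almost surely on $B$. Hence, on $B$, the event $A'_k\setminus B_k$ occurs infinitely often, and it implies $\omega_{n_k}\le(1+4\eps_k)y_k^\gamma$. By Lemma \ref{lem:good}, $\omega'_{n_k}=o(y_k^\gamma)$. Since $\ln\ln n_k\sim\ln k$, \eqref{sandwich} with $\delta=b^{-n_k}$ shows that the lower limit in (ii) is at most $(\lambda\sqrt{\ln b})^\gamma$ on $B$. As $\lambda$ is an arbitrary positive rational, the proof is complete.\qed

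\subsection{Proof of Theorem \ref{th:speed}}

We first define $\Xi$. Let $(t_j,\bk_j)$, with $\bk_j=(z_j,K_j)$, be the atoms of a Poisson process with intensity $dt\otimes\nu$ on $[0,1]\times(\K\setminus\{\mathbf 0\})$. For $\eps>0$, set
\[
m_\eps=\int_{|\bk|>\eps}z\,d\nu,\qquad Z^\eps_t=\sum_{t_j\le t,\ |\bk_j|>\eps}z_j-t\,m_\eps .
\]
The integral converges because $\alpha>1$. Since $\int_{|\bk|\le\eps}|z|^2d\nu\le C\eps^{2-\alpha}$, Doob's inequality shows that $Z^\eps$ converges uniformly, in $L^2$, to a L\'evy process $Z$. We define
\begin{equation}\label{Xi}
\Xi=\max\Big(\sup_{t\le1}|Z_t|,\ \sup_j\max_{w\in K_j}|Z_{t_j-}+w|\Big).
\end{equation}
This variable is finite, and it is positive because $\Xi\ge\frac12\sup_j\diam K_j$ and $\nu(\diam K>0)=\infty$. Define $\Xi^\eps$ by the same formula, using $Z^\eps$ and only the atoms with $|\bk_j|>\eps$. Then $|\Xi-\Xi^\eps|\le\eps+\sup_t|Z_t-Z_t^\eps|$, so $\Xi^\eps\to\Xi$ in probability.

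\begin{Lemma}\label{lem:array}
Let $(\theta_j)$ be a finite deterministic sequence in $\G$ with $\sum_j|\theta_j|^\alpha=1$. Let $\Gamma_j$ be independent copies of $\Gamma=F-\id$, and set
\[
P_j=\sum_{i\le j}\theta_i\Gamma_i(1),\qquad\widehat\Xi=\max_j\sup_{s\le1}|P_{j-1}+\theta_j\Gamma_j(s)| .
\]
Then $\widehat\Xi$ converges in law to $\Xi$ as $\max_j|\theta_j|\to0$.
\end{Lemma}

\begin{proof}
Let $\bG=(\Gamma(1),\Gamma([0,1]))$. We have $d(\bG,\bF)\le1$. Using Lipschitz test functions and \eqref{uptail}, we see that \eqref{rv} holds for $\bG$ as well.

Fix $\eps>0$ and put $s_j=\sum_{i\le j}|\theta_i|^\alpha$. Keep the point $(s_j,\theta_j\bG_j)$ when $|\theta_j\bG_j|>\eps$. These points are independent, each is kept with a uniformly small probability, and their total intensity converges weakly to $dt\otimes\nu|_{\{|\bk|>\eps\}}$. By the Poisson limit theorem for null arrays \cite[Chapter 16]{Kal}, they converge in law to the Poisson process with this intensity. Build $\widehat Z^\eps$ and $\widehat\Xi^\eps$ from them by the formulas defining $Z^\eps$ and $\Xi^\eps$. The second functional is continuous at finite configurations with distinct times, so $\widehat\Xi^\eps\to\Xi^\eps$ in law.

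From the definitions,
\[
|\widehat\Xi-\widehat\Xi^\eps|\le\eps+|m_\eps|\max_j|\theta_j|^\alpha+\max_j|P_j-\widehat Z^\eps_{s_j}|,
\]
and
\[
P_j-\widehat Z^\eps_{s_j}=\sum_{i\le j}\Big(\theta_i\Gamma_i(1)\1_{\{|\theta_i\bG_i|\le\eps\}}+|\theta_i|^\alpha m_\eps\Big).
\]
The terms of this sum are independent. By \eqref{uptail}, their variances add up to at most $C\eps^{2-\alpha}$. Since $\E\Gamma(1)=0$, the $i$-th term has mean
\[
|\theta_i|^\alpha m_\eps-\E\big[\theta_i\Gamma(1);\ |\theta_i\bG|>\eps\big].
\]
This is $o(|\theta_i|^\alpha)$, by \eqref{rv} and the bound $|\theta|^{-\alpha}\E[|\theta\bG|;\ |\theta\bG|>A]\le CA^{1-\alpha}$. By Kolmogorov's inequality, $\widehat\Xi-\widehat\Xi^\eps\to0$ in probability when first $\max_j|\theta_j|\to0$ and then $\eps\to0$. The lemma follows.
\end{proof}

We now prove the theorem. By \eqref{self}, for $|u|=n$ and $s\in[0,1]$,
\[
(F-F_n)(t_u+b^{-n}s)=\sum_{|v|=n,\ t_v<t_u}L(v)\Gamma^v(1)+L(u)\Gamma^u(s).
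\]
Condition on $\F_n$, and choose $\lambda\in\G$ with $|\lambda|=W_n^{-\gamma}$. Then $W_n^{-\gamma}\|F-F_n\|$ is the variable $\widehat\Xi$ associated with the sequence $\theta_u=\lambda L(u)$, $|u|=n$, listed from left to right. By Lemma \ref{lem:good} and \eqref{SH},
\begin{equation}\label{null}
\max_{|u|=n}|\theta_u|^\alpha=\max_{|u|=n}e^{-V(u)}/W_n\to0\quad\text{in probability}.
\end{equation}
So the conditional law of $W_n^{-\gamma}\|F-F_n\|$ given $\F_n$ converges, in probability, to the law of $\Xi$. The pair $(D_n,\sqrt n\,W_n)$ is $\F_n$-measurable and converges in probability to $(D_\infty,c_\sigma D_\infty)$. This proves the theorem.\qed

\section{A bound on the variation of $F_n$, uniform in $n$}\label{sec:max}

We split each increment of the cascade into a step and a local bump. The steps form a martingale when the tree is read from left to right. The bumps that are non-zero at a given point lie on a single ray, and a ray spends little time at each height.

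\subsection{A lemma on the killed tree}

Fix $n\ge0$ and $x>0$. We write $\bP,\bE$ for probability and expectation given $\F_n$, and we consider only vertices with $|u|\ge n$. Set
\[
H(u)=V(u)+\alpha\ln x,\qquad w=\sum_{|v|=n}e^{-H(v)}=x^{-\alpha}W_n ,
\]
so that $|L(u)|=xe^{-\gamma H(u)}$. Call $u$ \emph{alive} if $H(u_{|k})\ge0$ for all $n\le k\le|u|$, and \emph{dead} otherwise. Let $\mathcal D$ be the set of dead vertices that have no dead strict ancestor. Since $e^{-H}>1$ on $\mathcal D$, \eqref{mto} gives
\begin{equation}\label{dead}
\bP(\mathcal D\ne\emptyset)\le\bE\sum_{u\in\mathcal D}e^{-H(u)}\le w .
\end{equation}
For an integer $j\ge0$, let $\A_j$ be the set of alive vertices with $H(u)\in[j,j+1)$. Let $R_j$ be the largest number of elements of $\A_j$ lying on one ray.

\begin{Lemma}\label{lem:levels}
For all integers $j\ge0$ and $q\ge1$,
\[
\bE\,\#\A_j\le C(1+j)^2e^jw,\qquad\bE R_j^q\le C_q(1+j)^{2q}e^jw .
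\]
Consequently,
\begin{equation}\label{sumalive}
\bE\sum_{u\text{ alive}}e^{-p\gamma H(u)}\le Cw .
\end{equation}
\end{Lemma}

\begin{proof}
Let $g_j=\sup_{y\ge0}\sum_{k\ge0}\P_y(\underline S_k\ge0,\ S_k\in[j,j+1))$. By the Markov property at the first visit to $[j,j+1)$, we may restrict the supremum to $y$ in this interval. Then \eqref{ballot} gives $g_j\le C(1+j)^2$.

Let $Q$ be the number of chains $u^{(1)}\le\dots\le u^{(q)}$ in $\A_j$. Apply \eqref{mto} to the last vertex of the chain, and then the Markov property $q-1$ times:
\[
\bE Q\le\sum_{|v|=n}e^{j+1-H(v)}\sum_{k_1\le\dots\le k_q}\P_{H(v)}\big(\underline S_{k_q}\ge0,\ S_{k_1},\dots,S_{k_q}\in[j,j+1)\big)\le e^{j+1}w\,g_j^q .
\]
For $q=1$ we have $Q=\#\A_j$, and in general $R_j^q\le q!\,Q$. Finally, \eqref{sumalive} follows by summing over $j$, since $p\gamma>1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}

Set $\zeta_u=\sum_iT_{ui}-1$ and $\eta_u=1+\sum_i|T_{ui}|$. These variables are in $L^p$ and are independent of $\F_{|u|}$, and $\zeta_u$ is centered. We have
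\[
F_{k+1}-F_k=\sum_{|u|=k}L(u)\chi_u ,
\]
where $\chi_u$ equals $0$ on $[0,t_u]$, equals $\zeta_u$ on $[t_u+b^{-k},1]$, and has total variation at most $\eta_u$. Write
\[
\chi_u=\zeta_u\1_{(t_u,1]}+\psi_u .
\]
Then $\psi_u$ vanishes outside the interior of $I_u$ and has total variation at most $2\eta_u$. On the event $\{\mathcal D=\emptyset\}$ we have $F_m-F_n=N_m+\sum_{j\ge0}\Psi_{m,j}$, where
\[
N_m(t)=\sum_{u\text{ alive},\ |u|<m,\ t_u<t}L(u)\zeta_u,\qquad\Psi_{m,j}=\sum_{u\in\A_j,\ |u|<m}L(u)\psi_u .
\]

\medskip\noindent\emph{The steps.} List the vertices with $n\le|u|<m$ in lexicographic order, ancestors first, and reveal the vectors $(T_{ui})_i$ in this order. The variable $L(u)\1_{\{u\text{ alive}\}}$ is known before $u$ is reached. So the partial sums of $L(u)\1_{\{u\text{ alive}\}}\zeta_u$ form a martingale. The map $u\mapsto t_u$ is nondecreasing in this order, so $N_m$ is this martingale composed with a nondecreasing time change. By \eqref{PX} and \eqref{sumalive},
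\[
\bE[N_m]_p^p\le C\,\bE\sum_{u\text{ alive}}|L(u)|^p\le Cx^pw .
\]
For each $t$, $(N_m(t))_{m\ge n}$ is an $(\F_m)$-martingale. As $[\cdot]_p$ is convex, $([N_m]_p)_{m\ge n}$ is a submartingale. Doob's inequality gives
\begin{equation}\label{steps}
\bP\Big(\sup_m[N_m]_p>x/2\Big)\le Cw .
\end{equation}

\medskip\noindent\emph{The bumps.} The vertices $u$ such that a given point is interior to $I_u$ lie on one ray. So at most $2R_j$ vertices contribute to any increment of $\Psi_{m,j}$. By H\"older's inequality,
\[
|\Psi_{m,j}(t)-\Psi_{m,j}(s)|^p\le(2R_j)^{p-1}\sum_{u\in\A_j}|L(u)|^p|\psi_u(t)-\psi_u(s)|^p .
\]
Summing over a subdivision, we obtain
\[
\sup_m[\Psi_{m,j}]_p\le4xe^{-\gamma j}R_jU_j,\qquad\text{where }U_j^p=\sum_{u\in\A_j}\eta_u^p .
\]
The event $\{u\in\A_j\}$ belongs to $\F_{|u|}$, so Lemma \ref{lem:levels} gives $\bE U_j^p\le C(1+j)^2e^jw$. Choose an integer $q$ so large that $\frac1r:=\frac1p+\frac1q<\gamma$. By H\"older's inequality and Lemma \ref{lem:levels},
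\[
\big(\bE(R_jU_j)^r\big)^{1/r}\le(\bE R_j^q)^{1/q}(\bE U_j^p)^{1/p}\le C(1+j)^4(e^jw)^{1/r}.
\]
Since $\frac1r<\gamma$, Minkowski's inequality yields $\bE(\sum_je^{-\gamma j}R_jU_j)^r\le Cw$. Hence
\begin{equation}\label{bumps}
\bP\Big(\sum_j\sup_m[\Psi_{m,j}]_p>x/2\Big)\le Cw .
\end{equation}
The proposition follows from \eqref{dead}, \eqref{steps} and \eqref{bumps}.\qed

\subsection{Proof of Lemma \ref{lem:low}}

Use the killed tree with $n=0$ and $x=e^{\gamma y}$, so that $H=V+y$ and $w=e^{-y}\le1$. Set
\[
X=\sum_{u\in\mathcal D,\ |u|\le m}e^{-H(u)},\qquad X'=X+\sum_{u\text{ alive},\ |u|=m}e^{-H(u)} .
\]
Expanding generation by generation gives
\[
X'=w+\sum_{u\text{ alive},\ |u|<m}e^{-H(u)}\Big(\sum_i|T_{ui}|^\alpha-1\Big).
\]
In lexicographic order, the terms of this sum are martingale differences. Let $s=p\gamma\in(1,2)$. By \eqref{PX}, \eqref{moment} and \eqref{sumalive}, $\E X^s\le\E(X')^s\le Cw$. On the other hand, \eqref{mto} and \eqref{ballot} give $\E X=w\,\P_y(\underline S_m<0)\ge w/2$ when $1+y\le\eps_0\sqrt m$ and $\eps_0$ is small enough. By H\"older's inequality,
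\[
\P(X>0)\ge\frac{(\E X)^{s/(s-1)}}{(\E X^s)^{1/(s-1)}}\ge c_0w ,
\]
which is the first claim.

Letting $m\to\infty$, we get $\P(L^*>x)\ge c_0x^{-\alpha}$ for $x\ge1$. On this event, consider the first generation containing a vertex with $|L(u)|>x$, and the leftmost such vertex $u$. Given the weights up to that generation, $F^u$ is a copy of $F$. So by \eqref{self}
\[
\P(\osc F>x)\ge c_0x^{-\alpha}\,\P(|F(1)|\ge1).
\]
The last probability is positive because $\E F(1)=1$.\qed

\subsection{Proof of Theorem \ref{th:var}}

If $q>\alpha$, we take $p\le q$. Then $[\cdot]_q\le[\cdot]_p$, and the claim follows from Section \ref{sec:three} since each $F_n$ is Lipschitz.

For the second claim, by \eqref{self} it is enough to show that $v:=[F]_\alpha^\alpha$ is infinite almost surely. The variable $v$ is finite if and only if its $b$ independent copies $v^i$ are all finite. Hence $\P(v<\infty)\in\{0,1\}$. Assume, for a contradiction, that $v<\infty$ almost surely.

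By \eqref{self}, the excess $X=v-\sum_ie^{-V(i)}v^i$ is nonnegative, and for every $n$
\begin{equation}\label{telescope}
v=\sum_{|u|<n}e^{-V(u)}X^u+\sum_{|u|=n}e^{-V(u)}v^u .
\end{equation}
Suppose that $a=\E\min(X,1)>0$. By Chebyshev's inequality,
\[
\P\Big(\sum_{|u|=n}e^{-V(u)}\min(X^u,1)<\frac a2W_n\,\Big|\,\F_n\Big)\le\frac4{a^2W_n}\max_{|u|=n}e^{-V(u)} .
\]
The right-hand side tends to $0$ in probability, by Lemma \ref{lem:good} and \eqref{SH}. Using \eqref{SH} again, we get $\sum_{|u|=n}e^{-V(u)}X^u\ge1/n$ with probability tending to $1$. Then Lemma \ref{lem:div} and \eqref{telescope} force $v=\infty$. Therefore $X=0$ almost surely.

Now $|F(1)|^\alpha\le v$ and \eqref{telescope} give, almost surely,
\[
\Big|\sum_{|u|=n}L(u)F^u(1)\Big|^\alpha\le\sum_{|u|=n}e^{-V(u)}v^u .
\]
The pairs $(F^u(1),v^u)$ are independent copies of $(F(1),v)$, independent of $\F_n$, and the inequality is a closed condition on them. So it remains true almost surely if we replace all of them by one point $(z,d)$ of the support of $(F(1),v)$. Since $\E F(1)=1$, we can choose $z\ne0$. We obtain $|z|^\alpha|F_n(1)|^\alpha\le d\,W_n\to0$. Thus $F(1)=0$ almost surely, which contradicts $\E F(1)=1$.\qed

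\section{The exact tail of $F$}\label{sec:tail}

This section proves Proposition \ref{prop:tail}. We assume that the model is non-lattice.

\subsection{A Poisson equation}

Concatenation of paths induces on $\K$ the associative operation
\[
(z,K)*(z',K')=\big(z+z',\ K\cup(z+K')\big).
\]
It satisfies $d(\bk*\bk',\bk)\le|\bk'|$ and $d(\bk*\bk',\bk')\le|\bk|$. By \eqref{self},
\[
\bF=T_0\bF^0*\dots*T_{b-1}\bF^{b-1}.
\]
Let $\varphi:\K\to\mathbb R$ be bounded and Lipschitz, and suppose that it vanishes on $\{|\bk|\le\eps\}$. In this section constants may depend on $\varphi$. For $\theta\in\G$, set
\[
f(\theta)=|\theta|^{-\alpha}\E\varphi(\theta\bF),\qquad \mathcal R(\theta)=\varphi(\theta\bF)-\sum_i\varphi(\theta T_i\bF^i),\qquad g(\theta)=|\theta|^{-\alpha}\E\mathcal R(\theta).
\]
Let $\mu$ be the probability measure on $\G$ given by $\mu(B)=\E\sum_i|T_i|^\alpha\1_{\{T_i\in B\}}$. Its support generates a dense subgroup of $\G$, and
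\begin{equation}\label{poisson}
f(\theta)-\int f(\theta\lambda)\,\mu(d\lambda)=g(\theta).
\end{equation}

\begin{Lemma}\label{lem:source}
For $\theta,\lambda\in\G$ with $|\lambda-1|\le\frac12$,
\[
|f(\theta)|\le C\min(1,|\theta|^{-\alpha}),\qquad|f(\lambda\theta)-f(\theta)|\le C|\lambda-1|,\qquad \E|\mathcal R(\theta)|\le C\min(1,|\theta|^p).
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{uptail}. For the second, we use in addition
\[
\E|\varphi(\lambda\theta\bF)-\varphi(\theta\bF)|\le C|\lambda-1|\,\E\big[|\theta\bF|;\ |\theta\bF|>\eps/2\big]\le C|\lambda-1||\theta|^\alpha .
\]
For the third, let $\rho_1\ge\rho_2$ be the two largest of the numbers $|T_i||\bF^i|$. If $|\theta|\rho_1\le\eps/b$, every term of $\mathcal R(\theta)$ vanishes. In all cases, $\bF$ is within distance $(b-1)\rho_2$ of the largest piece $T_i\bF^i$, and each other piece is within distance $\rho_2$ of $\mathbf 0$. Since $p/2<1$, we get
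\[
|\mathcal R(\theta)|\le C\min(1,|\theta|\rho_2)\,\1_{\{|\theta|\rho_1>\eps/b\}}\le C|\theta|^p(\rho_1\rho_2)^{p/2}.
\]
By independence, \eqref{moment} and \eqref{uptail},
\[
\E(\rho_1\rho_2)^{p/2}\le\sum_{i\ne j}\E|T_iT_j|^{p/2}\,\big(\E\|F\|^{p/2}\big)^2<\infty .\qedhere
\]
\end{proof}

For $x\in\mathbb R$, the set $\{\theta\in\G:|\theta|=e^{-\gamma x}\}$ is a coset of the compact group $\G\cap\{|\theta|=1\}$. Let $\bar f(x)$ and $\bar g(x)$ be the averages of $f$ and $g$ over this coset, with respect to Haar measure. They are continuous. By Lemma \ref{lem:source}, $|\bar f(x)|\le C\min(1,e^x)$ and $|\bar g(x)|\le Ce^{-c|x|}$.

\begin{Lemma}\label{lem:limit}
We have $\int\bar g(x)\,dx=0$, and $f(\theta)\to\frac2{\sigma^2}\int x\,\bar g(x)\,dx$ as $\theta\to0$ in $\G$.
\end{Lemma}

\begin{proof}
Averaging \eqref{poisson} gives $\bar f(x)-\E\bar f(x+S_1)=\bar g(x)$. Set $\Phi(y)=\int_{-\infty}^y(y-x)\bar f(x)\,dx$, so that $\Phi''=\bar f$. Integrating the equation twice, we get
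\[
\E\Phi(y+S_1)-\Phi(y)=-\int_{-\infty}^y(y-x)\bar g(x)\,dx .
\]
Since $\E S_1=0$, Taylor's formula turns this into
\begin{equation}\label{taylor}
\E\Big[S_1^2\int_0^1(1-s)\bar f(y+sS_1)\,ds\Big]=-y\int_{-\infty}^y\bar g(x)\,dx+\int_{-\infty}^yx\,\bar g(x)\,dx .
\end{equation}
The left-hand side is bounded, so $\int\bar g=0$. Consequently the right-hand side tends to $\int x\bar g(x)\,dx$ as $y\to\infty$.

Let $\theta_k\to0$ in $\G$. By Lemma \ref{lem:source} and the Arzel\`a--Ascoli theorem, along a subsequence the functions $f(\theta_k\,\cdot)$ converge locally uniformly on $\G$ to a bounded continuous function $f_\infty$. Since $g(\theta)\to0$ as $\theta\to0$, \eqref{poisson} gives $f_\infty(\theta)=\int f_\infty(\theta\lambda)\mu(d\lambda)$. By the Choquet--Deny theorem \cite{CD}, a bounded continuous solution of this equation on an abelian group is invariant under the support of $\mu$. Hence $f_\infty$ is a constant $\ell$. With $y_k=-\alpha\ln|\theta_k|$, it follows that $\bar f(y_k+\cdot)\to\ell$ pointwise. Then \eqref{taylor} gives $\ell\sigma^2/2=\int x\bar g(x)\,dx$. This value does not depend on the subsequence.
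\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

By \eqref{uptail}, the measures $|\theta|^{-\alpha}\P(\theta\bF\in\cdot)$ give mass at most $Cx^{-\alpha}$ to $\{|\bk|>x\}$. They are therefore vaguely relatively compact on $\K\setminus\{\mathbf 0\}$, and no mass escapes to infinity. By Lemma \ref{lem:limit}, all their limit points as $\theta\to0$ in $\G$ agree on Lipschitz test functions. This proves \eqref{rv}.

Replacing $\theta$ by $\lambda\theta$ shows that $\int\varphi(\lambda\bk)\,d\nu=|\lambda|^\alpha\int\varphi\,d\nu$ for $\lambda\in\G$, and $|\lambda|$ can take any positive value. So $\nu(|\bk|>x)$ and $\nu(\diam K>x)$ are finite multiples of $x^{-\alpha}$. Write $\nu(\diam K>x)=c'x^{-\alpha}$. The level sets of the diameter are $\nu$-null, so \eqref{rv} gives $y\,\P(Y>y)\to c'$. By Lemma \ref{lem:low}, $c'>0$.

It remains to identify $c'$. Take a smooth function $\chi\ge0$ with compact support in $(0,\infty)$ and $\int\chi(y)y^{-2}dy=1$. Let $\varphi(\bk)=\chi((\diam K)^\alpha)$. Then $\int\varphi\,d\nu=c'$ and
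\[
\bar g(x)=e^x\,\E\Big[\chi(e^{-x}Y)-\sum_i\chi(e^{-x}Y_i)\Big].
\]
Set $a=\int\chi(y)y^{-2}\ln y\,dy$. For $y\ge0$, with $0\ln0=0$,
\[
\int e^x\chi(e^{-x}y)\,dx=y,\qquad\int xe^x\chi(e^{-x}y)\,dx=y\ln y-ay .
\]
The bound on $\E|\mathcal R(\theta)|$ in Lemma \ref{lem:source} allows us to apply Fubini's theorem. It shows that $Y-\sum_iY_i$ and $Y\ln Y-\sum_iY_i\ln Y_i$ are integrable. By Lemma \ref{lem:limit}, $\E[Y-\sum_iY_i]=\int\bar g=0$, and therefore
\[
c'=\frac2{\sigma^2}\int x\,\bar g(x)\,dx=\frac2{\sigma^2}\,\E\Big[Y\ln Y-\sum_iY_i\ln Y_i\Big]=c_\star .
\]
This completes the proof.\qed

\end{document}
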